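\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pq}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{\emph{#1}}}

\title{ALMOST SURE CONVERGENCE OF THE REALIZED COVARIATION IN THE PRESENCE OF JUMPS: BROWNIAN MOTION IS THE WORST CASE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudley proved in 1973 that the sums of squared Brownian increments converge almost surely along partitions of mesh $o(1/\log n)$, and de la Vega showed that this rate is sharp. We solve the corresponding problem for processes with jumps of arbitrary activity. 1) A sequence of partitions that gives almost sure convergence for Brownian motion gives it for every L\'evy process, and for every It\^o semimartingale with c\`adl\`ag volatility and uniformly square integrable small jumps. 2) A sequence works for all such processes without diffusion part if and only if the Brownian sums stay bounded. 3) For each single L\'evy process we find the necessary and sufficient condition on the mesh, in terms of its L\'evy measure. The main tool is a maximal inequality that compares any martingale having a Lipschitz predictable bracket with Brownian motion. It needs only second moments, and it is proved by thresholding the martingale at all dyadic scales.
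\end{abstract}

\section{Introduction}

Let $X$ be a $d$-dimensional process of the form
$$dX_t=dR_t+\sigma_{t-}dW_t+dJ_t,\qquad t\in[0,1],$$
where $R$ has finite variation, $W$ is a Brownian motion and $J$ is a compensated sum of small jumps. Let $\pi_1,\pi_2,\dots$ be deterministic partitions of $]0,1]$ whose mesh $|\pi_n|$ tends to zero, and write $X(I)$ for the increment of $X$ over an interval $I$. The {\it realized covariation} $\sum_{I\in\pi_n}X^{(p)}(I)X^{(q)}(I)$ always converges in probability to $[X^{(p)},X^{(q)}]_1$. We ask for which sequences $(\pi_n)$ it converges almost surely, so that the covariation can be computed from a single path.

For Brownian motion it is enough that the partitions be nested (L\'evy \cite{Levy}), or that
\begin{equation}\label{dudley}
|\pi_n|\log n\to0
\end{equation}
(Dudley \cite{Dud}). The condition $|\pi_n|\log n=O(1)$ is not enough (de la Vega \cite{Vega}).

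The usual proof of Dudley's theorem combines a deviation bound of order $\exp(-c/|\pi_n|)$ with the Borel--Cantelli lemma. No such bound holds when there are jumps. Two jumps of fixed size fall in the same interval of a regular partition with probability of order $|\pi_n|$, and this produces an error of order one. Finitely many jumps can be removed path by path. However, if the activity is infinite, the deviation probabilities of what remains are in general still only polynomially small in the mesh.

Our first main result is that jumps nevertheless impose no further condition on the partitions. {\it Every} sequence that works for Brownian motion works for all L\'evy processes, and for the It\^o semimartingales commonly used in high frequency statistics. In particular the theorems of L\'evy and Dudley hold for all these processes. The second result identifies the sequences that work for all such processes without diffusion part. The third is the exact analogue of the Dudley--de la Vega theorem for a given real L\'evy process, with Gaussian variance $\sigma^2$ and L\'evy measure $F$. A nonincreasing bound $|\pi_n|\le h_n$ guarantees almost sure convergence if and only if
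$$\sup_{1/\log n\le\ell\le1}\Big(\sigma^2+\int_{x^2\le\ell}x^2F(dx)\Big)\log\log\Big(e+\frac{h_n}{\ell}\Big)\longrightarrow0 .$$

Earlier extensions of (\ref{dudley}) concern mainly Gaussian increments, as in Klein and Gin\'e \cite{KG}. For general processes with independent increments, the results known to us require nested partitions (Cogburn and Tucker \cite{CT}) or a summability condition such as $\sum_n\sum_{I\in\pi_n}|I|^2<\infty$ (see Kallenberg \cite{Kal}). For intervals of comparable lengths the latter means $\sum_n|\pi_n|<\infty$, which is far stronger than (\ref{dudley}). If $\int_{|x|\le1}|x|^pF(dx)<\infty$ for some $p\in\,]1,2[$, the jump part has finite $p$-variation (Bretagnolle \cite{Bre}) and can be treated pathwise. We make no such assumption. For arbitrary semimartingales, almost sure convergence holds along suitable partitions that depend on the path (Bichteler \cite{Bic}). Along deterministic partitions some hypothesis on the process is needed, since Monroe \cite{Mon} found a martingale for which convergence fails along a nested sequence.

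Separating the jumps that exceed the diffusive scale of an interval is the threshold technique of Mancini \cite{Man}, applied to covariations by Gobbi and Mancini \cite{GM}. We use a different threshold at each scale. We then compare what lies under the thresholds with Brownian motion by a theorem of Talagrand \cite{Tal}. Splitting a process into one part controlled by chaining and one controlled without cancellations is also a theme of Talagrand's; see \cite{BM} for infinitely divisible processes.

Section 2 sets out the assumptions. Section 3 states the comparison inequality and the results for semimartingales, and section 4 gives the exact mesh condition for L\'evy processes. Examples are in section 5 and conclusions in section 6. The proofs are collected in section 7.

\section{Framework and notation}

On a filtered probability space satisfying the usual conditions, let
\begin{equation}\label{model}
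X_t=X_0+R_t+\int_0^t\sigma_{s-}dW_s+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx),\qquad t\in[0,1],
\end{equation}
be an $\R^d$-valued semimartingale, where $\mu$ is the jump measure of $X$ and $\nu$ is its compensator. We use the stochastic calculus of \cite{JS}.

\begin{quote}
\textbf{A1}. $W$ is a multidimensional standard Brownian motion, $\sigma$ is a c\`adl\`ag adapted matrix process, and $R$ is c\`adl\`ag, adapted and of finite variation.

\textbf{A2}. $\nu(dt,dx)=F_t(dx)dt$ for a predictable kernel $F$, and a.s.
$$\lim_{\delta\to0}\ \operatorname*{ess\,sup}_{t\le1}\ u_\delta(t)=0,\qquad u_\delta(t):=\int_{|x|\le\delta}|x|^2F_t(dx).$$
\end{quote}

Every L\'evy process satisfies \textbf{A1} and \textbf{A2}. Condition \textbf{A2} also holds under the standard assumption of \cite{JP}: the jumps $\gamma(t,z)$ are driven by a Poisson measure of intensity $dt\,\lambda(dz)$, and locally $|\gamma(t,z)|\wedge1\le\Gamma(z)$ with $\int\Gamma^2d\lambda<\infty$. Indeed in that case $u_\delta\le\int(\Gamma\wedge\delta)^2d\lambda$ for $\delta<1$.

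A {\it partition} is a finite family of disjoint intervals $]s,t]$ with union $]0,1]$. The next assumption is always in force.

\begin{quote}
\textbf{A3}. The partitions $\pi_n$ are deterministic, and $|\pi_n|:=\max_{I\in\pi_n}|I|\to0$.
\end{quote}

\begin{definition}
The sequence $(\pi_n)$ is {\it admissible for $X$} if, for all $p,q\le d$,
$$\sum_{I\in\pi_n}X^{(p)}(I)X^{(q)}(I)\longrightarrow[X^{(p)},X^{(q)}]_1\quad\mbox{a.s.}$$
\end{definition}

\noindent{\bf Notation.}
\begin{itemize}
\item $B$ is a standard real Brownian motion.
\item For a real function $f$ and $I=]s,t]$ we put $f(I)=f_t-f_s$. For a partition $\pi$ we put $\|f\|_\pi=(\sum_{I\in\pi}f(I)^2)^{1/2}$. This is a seminorm.
\item $\|f\|_2$ is the norm of $L^2[0,1]$. For a step function $f=\sum a_I1_I$ and a process $G$, $\int f\,dG$ means $\sum a_IG(I)$.
\item $[N]$ and $\pq N$ are the optional and the predictable quadratic variation of $N$.
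\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

We need two facts on Gaussian processes. The first is the sub-Gaussian comparison theorem, a consequence of the majorizing measure theorem (\cite{Tal}; see also \cite[Section 8.6]{Ver}). The second is a case of Fernique's theorem \cite{Fer}.

\begin{lemma}\label{gauss}
1. Let $G$ be a real process such that $E\exp(\int f\,dG)\le\exp(\kappa\|f\|_2^2)$ for all step functions $f$. Then, for every countable set $T$ of step functions,
$$E\sup_{f\in T}\int f\,dG\le C\sqrt\kappa\;E\sup_{f\in T}\int f\,dB,$$
where $C$ is universal.

2. If $\sup_n\|B\|_{\pi_n}<\infty$ a.s., then $E\sup_n\|B\|_{\pi_n}<\infty$.
\end{lemma}

\section{It\^o semimartingales: comparison with Brownian motion and convergence}

The results of this section rest on the following inequality. It assumes nothing about the size or the symmetry of the jumps, nor any independence of the increments.

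\begin{theorem}[Comparison inequality]\label{comp}
There is a universal constant $C$ with the following property. Let $N$ be a real square integrable martingale with $N_0=0$ and
\begin{equation}\label{lip}
\pq N_t-\pq N_s\le t-s,\qquad 0\le s\le t\le1 .
\end{equation}
Then, for every countable family $\cP$ of deterministic partitions,
$$E\sup_{\pi\in\cP}\|N\|_\pi\le C\,E\sup_{\pi\in\cP}\|B\|_\pi .$$
\end{theorem}

\begin{theorem}[Brownian motion is the worst case]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $(\pi_n)$ is admissible for $B$.
\item[(b)] $(\pi_n)$ is admissible for every $X$ satisfying \textbf{A1} and \textbf{A2}.
\item[(c)] $(\pi_n)$ is admissible for at least one real L\'evy process with nonzero Gaussian part.
\end{enumerate}
\end{theorem}

Thus all real L\'evy processes with a Gaussian part have exactly the same admissible sequences. When there is no diffusion part, boundedness of the Brownian sums takes the place of their convergence.

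\begin{theorem}[No diffusion part]\label{pure}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_n\|B\|_{\pi_n}<\infty$ a.s.
\item[(b)] $(\pi_n)$ is admissible for every $X$ satisfying \textbf{A1} and \textbf{A2} with $\sigma=0$.
\item[(c)] $(\pi_n)$ is admissible for every real L\'evy process without Gaussian part.
\end{enumerate}
\end{theorem}

\begin{corollary}[The theorems of L\'evy and Dudley with jumps]\label{cordud}
Assume \textbf{A1} and \textbf{A2}. If the partitions are nested, or if $|\pi_n|\log n\to0$, then $(\pi_n)$ is admissible for $X$. If $\sigma=0$, then $|\pi_n|\log n=O(1)$ is enough.
\end{corollary}

The covariation of the diffusion parts can also be separated from the co-jumps path by path. The next estimator is that of \cite{GM}, where it is shown to converge in probability.

\begin{corollary}[Strong consistency of the threshold estimator]\label{corthr}
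Assume \textbf{A1} and \textbf{A2}, and let $(\pi_n)$ be admissible for $B$. If $r_n\to0$ and $|\pi_n|\log(1/|\pi_n|)/r_n\to0$, then a.s.
$$\sum_{I\in\pi_n}X^{(p)}(I)X^{(q)}(I)\,1_{\{X^{(p)}(I)^2\le r_n,\ X^{(q)}(I)^2\le r_n\}}\longrightarrow\int_0^1(\sigma_t\sigma_t^{\top})_{pq}\,dt .$$
\end{corollary}

\section{L\'evy processes: the exact condition on the mesh}

Let $X$ be a real L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $F$. Define
$$U(\ell)=\sigma^2+\int_{x^2\le\ell}x^2F(dx),\qquad L(y)=\log\log(e+y).$$
The function $L$ is increasing and $L(0)=0$.

\begin{theorem}[Exact mesh condition]\label{mesh}
Let $(h_n)$ be a nonincreasing sequence in $]0,1]$ that tends to zero. For $n\ge3$ put
$$\eta_n=\sup_{1/\log n\le\ell\le1}U(\ell)\,L(h_n/\ell).$$
If $\eta_n\to0$, then every sequence with $|\pi_n|\le h_n$ is admissible for $X$. Otherwise there is a sequence with $|\pi_n|\le h_n$ along which, with probability one, $\|X\|_{\pi_n}^2$ does not converge to $[X]_1$.
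\end{theorem}

\begin{remark}\label{rem}
We have $\sigma^2L(h_n\log n)\le\eta_n\le U(1)L(h_n\log n)$. So for $\sigma\ne0$ the condition is $h_n\log n\to0$, whatever the jumps are.
\end{remark}

\section{Examples}

In both examples $X$ is a real L\'evy process with $\sigma=0$.

\begin{example}
Suppose that $U(\ell)\log\log(1/\ell)\to0$ as $\ell\to0$. The supremum over $\ell\le\ell_0$ in the definition of $\eta_n$ is uniformly small when $\ell_0$ is small. The supremum over $\ell\ge\ell_0$ tends to zero with $h_n$. Hence every sequence with vanishing mesh is admissible.
\end{example}

\begin{example}
Suppose that $U(\ell)=1/\log\log(1/\ell)$ for small $\ell$. Taking $\ell=1/\log n$ shows that $h_n=(\log n)^{-\alpha}$ is not sufficient for any $\alpha\in\,]0,1[$. On the other hand, $h_n=\log\log n/\log n$ is sufficient, although it fails for Brownian motion. Indeed, for $\ell\ge\sqrt{h_n}$ the product $U(\ell)L(h_n/\ell)$ is at most $U(1)L(\sqrt{h_n})$. For the other values of $\ell$ it is at most $U(\sqrt{h_n})L(\log\log n)$. Both bounds tend to zero.
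\end{example}

\section{Conclusions}

Under \textbf{A1} and \textbf{A2}, a sequence of deterministic partitions gives the covariation of every model almost surely exactly when it does so for Brownian motion. Neither stochastic volatility nor the activity of the jumps adds a restriction. For a single L\'evy process, the mesh rates that guarantee convergence are determined by the truncated variance $U$.

Two cases are not settled here. We do not treat random partitions. Also, for a martingale that satisfies only (\ref{lip}), Theorem \ref{comp} shows that the realized variance is a.s.\ bounded along sequences admissible for $B$, but we do not prove that it converges.

\section{Appendix}

For $k\ge0$ let $\cD_k$ be the partition into dyadic {\it cells} of length $2^{-k}$. An interval $I$ has {\it level} $k$ if $2^{-k-1}<|I|\le2^{-k}$. For a cell $D=]s,t]$ put $f^*(D)=\sup_{s\le u\le t}|f_u-f_s|$.

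An interval $I$ of level $k$ meets at most two cells of $\cD_k$, so $|f(I)|\le4f^*(D)$ for one of them. A cell of $\cD_k$ meets at most three disjoint intervals of level $k$. Hence, for disjoint intervals $I$ of level $k$ and any $a\ge0$,
\begin{equation}\label{cells}
\sum_I(|f(I)|-4a)_+^2\le48\sum_{D\in\cD_k}(f^*(D)-a)_+^2 .
\end{equation}
We also use the fact that the integer powers of $\sqrt2$ not exceeding $y$ have sum at most $4y$.

Let $N$ be a purely discontinuous martingale as in Theorem \ref{comp}. In the next lemma and in the proof of that theorem, $\mu$ and $\nu$ denote its jump measure and the compensator. Then $\pq N=x^2*\nu$, and by (\ref{lip}) $\nu$ has no atoms in time. For a predictable set $A\subset\Omega\times[0,1]\times\R$ put
$$N^A=(x1_A)*(\mu-\nu).$$
This martingale has bracket $(x^21_A)*\nu$, and its jumps are those jumps of $N$ for which $(\omega,t,\Delta N_t)\in A$. Let $J^k=N^{\{x^2>2^{-k}\}}$ be the part above the threshold of level $k$. The following lemma shows that the cross products of these jumps are summable over all levels, uniformly in the partition.

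\begin{lemma}[Jumps above the threshold]\label{big}
There are random variables $\rho_k\ge0$ with $E\sum_{k\ge0}\rho_k\le32$ such that a.s., for every $k$ and every family of disjoint intervals of level $k$,
$$\sum_IJ^k(I)^2\le\sum_I[N](I)+\rho_k .$$
\end{lemma}

\begin{proof}
The increasing process $V=(|x|1_{\{x^2>2^{-k}\}})*(\mu+\nu)$ satisfies $|J^k(I)|\le V(I)$ and $\Delta V\le|\Delta N|$. For $I=]s,t]$,
$$V(I)^2=\sum_{u\in I}(\Delta V_u)^2+2\int_I(V_t-V_u)\,dV_u .$$
So the inequality holds with $\rho_k=2\int_0^1(V_{(u+2^{-k})\wedge1}-V_u)\,dV_u$.

On $\{x^2>2^{-k}\}$ we have $|x|\le2^{k/2}x^2$. By (\ref{lip}), for every stopping time $\tau\le1$,
$$E[V_{(\tau+2^{-k})\wedge1}-V_\tau\mid\mathcal F_\tau]\le2\cdot2^{-k/2}.$$
Taking the optional projection of the integrand in $\rho_k$, we get
$$E\rho_k\le4\cdot2^{-k/2}EV_1=8\,E\big[(2^{-k/2}|x|1_{\{2^{-k/2}<|x|\}})*\nu_1\big].$$
The sum over $k$ is at most $32\,E[x^2*\nu_1]\le32$.
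\end{proof}

\pf{Proof of Theorem \ref{comp} [Comparison inequality].}
By monotone convergence we may assume that $\cP$ is finite. Let $T$ be the set of functions $\sum_{I\in\pi}a_I1_I$ with $\pi\in\cP$, rational $a_I$ and $\sum a_I^2\le1$. For every process $G$,
\begin{equation}\label{dual}
\sup_{\pi\in\cP}\|G\|_\pi=\sup_{f\in T}\int f\,dG .
\end{equation}

The continuous part of $N$ satisfies $E\exp(\int f\,dN^c)\le\exp(\|f\|_2^2/2)$, so Lemma \ref{gauss} proves the claim for it. We may therefore assume that $N$ is purely discontinuous. For each $\pi$ we have $E\|N-J^{K+1}\|_\pi^2=E\pq{N-J^{K+1}}_1\to0$ as $K\to\infty$. So we may also assume that $N=J^{K+1}$ for some $K$, provided that our constants do not depend on $K$.

We shall construct a process $G$ such that
\begin{equation}\label{goal}
E\exp\Big(\int f\,dG\Big)\le\exp(36\|f\|_2^2)\ \mbox{ for all step functions }f,\qquad E\sup_{\pi\in\cP}\|N-G\|_\pi^2\le C .
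\end{equation}
Lemma \ref{gauss} and (\ref{dual}) then give $E\sup_\pi\|N\|_\pi\le C\,E\sup_\pi\|B\|_\pi+C$. The last constant can be absorbed, because by Jensen's inequality $E\|B\|_\pi\ge(\sum_I(E|B(I)|)^2)^{1/2}=\sqrt{2/\pi}$.

\medskip
{\it Step 1. Construction.} At level $j$ we keep the jumps of size about $2^{-j/2}$ until the increment within the current cell reaches $2^{-j/2}$. What comes later in that cell is passed to level $j-1$.

Precisely, set $Y^j=O^j=0$ for $j>K$. For $j=K,K-1,\dots,0$ define
$$M^j=(J^{j+1}-J^j)+O^{j+1}.$$
For $D=]s,t]\in\cD_j$ let $\tau_D=\inf\{u\ge s:|M^j_u-M^j_s|\ge2^{-j/2}\}\wedge t$. Let $H^j$ be the indicator of the union of the intervals $]s,\tau_D]$, $D\in\cD_j$. It is predictable. Put
$$Y^j=\int_0^\cdot H^j\,dM^j,\qquad O^j=M^j-Y^j .$$

By induction, each of $M^j$, $Y^j$, $O^j$ has the form $N^A$ for a predictable set $A\subset\{x^2\le2^{-j}\}$. For $i<j$, the set of $Y^i$ is contained in the union of $\{x^2>2^{-j}\}$ and the set of $O^j$. So the sets of $Y^0,\dots,Y^K$ are disjoint. In particular, these martingales have no common jumps, and $\sum_jd\pq{Y^j}_t\le dt$. Since $J^j+O^j+Y^j=J^{j+1}+O^{j+1}$, we have
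\begin{equation}\label{tele}
N=J^k+O^k+\sum_{j\ge k}Y^j\qquad\mbox{for every }k\ge0 .
\end{equation}
The jumps of $M^j$ are at most $2^{-j/2}$ in absolute value, so
\begin{equation}\label{bdd}
(Y^j)^*(D)\le2\cdot2^{-j/2},\qquad D\in\cD_j .
\end{equation}

Put $S=\sum_j\sum_{D\in\cD_j}Y^j(D)^2$. Consider $D=]s,t]\in\cD_j$. If $\tau_D=t$, then $\pq{O^j}(D)=0$. If $\tau_D<t$, then $\pq{O^j}(D)\le|D|\le Y^j(D)^2$. Therefore
\begin{equation}\label{over}
\sum_j\pq{O^j}_1\le S,\qquad ES=\sum_jE\pq{Y^j}_1\le1 .
\end{equation}

Finally, let $\bar Y^j$ be the linear interpolation of $Y^j$ between the endpoints of the cells of $\cD_j$, and define $G=\sum_j\bar Y^j$.

\medskip
{\it Step 2. The process $G$ is sub-Gaussian.} Let $f_D$ be the mean of $f$ over $D$. Then
$$\int f\,dG=\sum_j\sum_{D\in\cD_j}f_D\,Y^j(D).$$
Call $D\in\cD_j$ {\it heavy} if $|f_D|>2^{j/2}$, and {\it light} otherwise.

On a heavy cell, the set $\{|f|\le2^{j/2}/2\}$ contributes at most half of $|f_D|$. So, by (\ref{bdd}),
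$$|f_DY^j(D)|\le4\cdot2^{j/2}\int_D|f|\,1_{\{2^{j/2}<2|f|\}}\,dt .$$
Summing over $D$ and $j$, the heavy cells contribute at most $32\|f\|_2^2$, on every path.

The light cells contribute $Z_1$, where $Z=\sum_j\int_0^\cdot g_j\,dY^j$. Here $g_j$ equals $f_D$ on the light cells $D\in\cD_j$ and zero on the heavy ones. At most one $Y^j$ jumps at a time, so $|\Delta Z|\le1$. Doob's inequality for the dyadic averages of $f$ gives
$$\pq Z_1=\sum_j\int_0^1g_j^2\,d\pq{Y^j}\le\int_0^1\sup_jg_j^2\,dt\le4\|f\|_2^2 .$$
Since $e^z-1-z\le z^2$ for $|z|\le1$, It\^o's formula shows that $\exp(Z-\pq Z)$ is a supermartingale. Hence $Ee^{Z_1}\le\exp(4\|f\|_2^2)$. This proves the first half of (\ref{goal}).

\medskip
{\it Step 3. The remainder.} Let $\pi$ be any partition. If $I\in\pi$ has level $k$, then by (\ref{tele})
$$(N-G)(I)=J^k(I)+O^k(I)+\sum_{j\ge k}(Y^j-\bar Y^j)(I)-\sum_{j<k}\bar Y^j(I).$$
For each of the four terms, we bound the sum of squares over $I\in\pi$ by a variable that does not depend on $\pi$.

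For the first term, Lemma \ref{big} gives the bound $[N]_1+\sum_k\rho_k$, whose mean is at most $33$.

For the second, (\ref{cells}) with $a=0$ gives the bound $48\sum_k\sum_{D\in\cD_k}(O^k)^*(D)^2$. By Doob's inequality and (\ref{over}), its mean is at most $192$.

For the third, (\ref{bdd}) gives $|Y^j-\bar Y^j|\le4\cdot2^{-j/2}$ everywhere. So the square of this term is at most $C2^{-k}\le2C|I|$, and the sum over $I$ is bounded by a universal constant.

For the fourth, let $y_j$ be the derivative of $\bar Y^j$. Then $\int_0^12^{-j}y_j^2\,dt=\sum_{D\in\cD_j}Y^j(D)^2$. By the Cauchy--Schwarz inequality,
$$\Big(\sum_{j<k}\int_Iy_j\,dt\Big)^2\le\Big(\sum_{j<k}2^j|I|\Big)\sum_j\int_I2^{-j}y_j^2\,dt\le\sum_j\int_I2^{-j}y_j^2\,dt .$$
The sum over $I$ is at most $S$, whose mean is at most $1$. This proves the second half of (\ref{goal}). \qed

\bigskip
Three elementary facts are used in the remaining proofs.

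\begin{lemma}\label{elem}
1. If $f$ and $g$ are c\`adl\`ag and $g$ has finite variation, then $\sum_{I\in\pi_n}f(I)g(I)\to\sum_{s\le1}\Delta f_s\Delta g_s$.

2. Let $(\alpha_n)$ and $(\alpha'_n)$ be two random sequences, independent of each other. If $\alpha_n+\alpha'_n\to0$ a.s.\ and $\alpha'_n\to0$ in probability, then $\alpha_n\to0$ a.s.

3. If $Z$ and $N$ are real semimartingales and $(\pi_n)$ is admissible for $Z$, then a.s.
$$\limsup_n\big|\,\|Z+N\|_{\pi_n}-[Z+N]_1^{1/2}\big|\le\limsup_n\|N\|_{\pi_n}+[N]_1^{1/2}.$$
\end{lemma}

\begin{proof}
1. The sum equals $\int f(I_n(s))\,dg_s$, where $I_n(s)$ is the interval of $\pi_n$ containing $s$. The integrand is bounded and tends to $\Delta f_s$.

2. By Fubini's theorem, for almost every value $(a_n)$ of $(\alpha_n)$ we have $a_n+\alpha'_n\to0$ a.s. This forces $a_n\to0$.

3. Apply the triangle inequality to $\|\cdot\|_{\pi_n}$ and to $[\,\cdot\,]_1^{1/2}$.
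\end{proof}

\pf{Proof of Theorem \ref{main} [Brownian motion is the worst case].}
{\it (a) implies (b).} Fix $t$, and put $B'=B_{\cdot\wedge t}$ and $B''=B-B'$. These processes are independent. The difference $\|B\|^2_{\pi_n}-\|B'\|^2_{\pi_n}-\|B''\|^2_{\pi_n}$ involves only one interval, so it tends to zero. Moreover $\|B''\|^2_{\pi_n}\to1-t$ in probability. By Lemma \ref{elem}, part 2,
$$\sum_{I\in\pi_n,\ I\subset]0,t]}B(I)^2\to t\quad\mbox{a.s.}$$
By monotonicity this holds a.s.\ for all $t$ at once. By polarization, a.s.\ the realized covariations of $W$ converge to their usual limits on all subintervals of $]0,1]$.

Again by polarization, it suffices to show that for each unit vector $\theta\in\R^d$ the variable
$$\Lambda=\limsup_n\big|\,\|\theta^\top X\|_{\pi_n}-[\theta^\top X]_1^{1/2}\big|$$
vanishes a.s. Fix $\eps>0$ and $\delta\in\,]0,1[$. Let $T_0=0$ and $T_{i+1}=\inf\{t>T_i:|\sigma_t-\sigma_{T_i}|>\eps\}\wedge1$, where $|\cdot|$ is the operator norm. Since $\sigma$ is c\`adl\`ag, a.s.\ $T_i=1$ for large $i$. The step process $\sigma^\eps=\sum_i\sigma_{T_i}1_{]T_i,T_{i+1}]}$ satisfies $|\sigma_{t-}-\sigma^\eps_t|\le\eps$. Define
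\begin{align*}
Z&=\theta^\top\Big(X_0+R+\int_0^\cdot\sigma^\eps_s\,dW_s+\int_0^\cdot\!\!\int_{\delta<|x|\le1}x\,(\mu-\nu)(ds,dx)\Big),\\
N&=\theta^\top\Big(\int_0^\cdot(\sigma_{s-}-\sigma^\eps_s)\,dW_s+\int_0^\cdot\!\!\int_{|x|\le\delta}1_{\{u_\delta(s)\le\eps^2\}}\,x\,(\mu-\nu)(ds,dx)\Big).
\end{align*}

By the first paragraph, $(\pi_n)$ is admissible for $\int\sigma^\eps dW$: the finitely many intervals that contain some $T_i$ are negligible by continuity. The rest of $Z$ has finite variation. So by Lemma \ref{elem}, part 1, $(\pi_n)$ is admissible for $Z$.

The martingale $N$ satisfies $d\pq N_t\le2\eps^2dt$. On the event $\Omega_\delta=\{u_\delta(t)\le\eps^2\mbox{ for a.e.\ }t\}$ we have $\theta^\top X=Z+N$ a.s., because the difference is a locally square integrable martingale whose bracket vanishes on $\Omega_\delta$. Lemma \ref{elem}, part 3, and Theorem \ref{comp} give
$$E[\Lambda1_{\Omega_\delta}]\le C\eps\big(1+E\sup_n\|B\|_{\pi_n}\big).$$
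The last expectation is finite by Lemma \ref{gauss}, part 2. By \textbf{A2}, $\Omega_\delta$ increases to an event of probability one as $\delta\downarrow0$. Letting $\delta\to0$ and then $\eps\to0$, we get $\Lambda=0$ a.s.

\medskip
{\it (b) implies (c).} This is immediate.

\medskip
{\it (c) implies (a).} Write the L\'evy process as $\sigma B+Z$, where $\sigma\ne0$ and $Z$ is independent of $B$ and has no Gaussian part. The process $-\sigma B+Z$ has the same law, so $(\pi_n)$ is admissible for it too. Adding the two limits, we get
$$\sigma^2(\|B\|_{\pi_n}^2-1)+(\|Z\|^2_{\pi_n}-[Z]_1)\to0\quad\mbox{a.s.}$$
The second term tends to zero in probability, so Lemma \ref{elem}, part 2, gives (a). \qed

\pf{Proof of Theorem \ref{pure} [No diffusion part].}
If $\sigma=0$, the process $Z$ in the proof of Theorem \ref{main}, (a) implies (b), has finite variation. That proof then uses only the finiteness of $E\sup_n\|B\|_{\pi_n}$. So (a) implies (b), and clearly (b) implies (c).

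Suppose that (a) fails, so that $p=P(\sup_n\|B\|_{\pi_n}=\infty)>0$. For each $m\ge1$ choose $n_m$ such that
$$P\big(\max_{n\le n_m}\|B\|_{\pi_n}>m2^m\big)>p/2 .$$
Let $Z^m$, $m\ge1$, be independent symmetric compound Poisson processes with jumps $\pm\eps_m$ and total rate $\eps_m^{-2}$. By the central limit theorem, the same inequality holds with $Z^m$ in place of $B$ if $\eps_m$ is small enough.

The series $X=\sum_m2^{-m}Z^m$ converges in $L^2$ to a L\'evy process without Gaussian part. Changing the sign of all summands except the $m$-th gives a process $X'$ with the same law, and $X+X'=2^{1-m}Z^m$. By the triangle inequality, $P(\sup_n\|X\|_{\pi_n}>m)\ge p/4$. This holds for every $m$, so (c) fails. \qed

\pf{Proof of Corollary \ref{cordud} [The theorems of L\'evy and Dudley with jumps].}
The first claim follows from Theorem \ref{main} and the theorems of \cite{Levy} and \cite{Dud} recalled in section 1. For the second, let $\lambda=1/(4|\pi_n|)$. Then
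$$E\exp(\lambda\|B\|^2_{\pi_n})=\prod_{I\in\pi_n}(1-2\lambda|I|)^{-1/2}\le e^{2\lambda}.$$
Hence $P(\|B\|^2_{\pi_n}>2+8|\pi_n|\log n)\le n^{-2}$. By the Borel--Cantelli lemma, condition (a) of Theorem \ref{pure} holds. \qed

\pf{Proof of Corollary \ref{corthr} [Strong consistency of the threshold estimator].}
Write $X=Y+Z$ with $Y=\int\sigma_-dW$. By Theorem \ref{main}, $(\pi_n)$ is admissible for $X$, $Y$ and $Z$. We argue on a fixed path outside a null set. Call $I\in\pi_n$ {\it kept} if its indicator equals one.

Since the realized variances are bounded, $O(1/r_n)$ intervals are not kept. Each component of $Y$ is a Brownian motion run with a Lipschitz clock. So, as in \cite{Man,GM}, L\'evy's modulus of continuity gives $\max_I|Y(I)|^2=O(|\pi_n|\log(1/|\pi_n|))$. It follows that the sum of $Y^{(p)}(I)Y^{(q)}(I)$ over the kept intervals tends to $[Y^{(p)},Y^{(q)}]_1$, which is the claimed limit.

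On the kept intervals $Z^{(p)}(I)\to0$ uniformly. So each jump time of $Z^{(p)}$ eventually lies in an interval that is not kept. Since $\|Z^{(p)}\|^2_{\pi_n}\to\sum_s(\Delta Z^{(p)}_s)^2$, the sum of $Z^{(p)}(I)^2$ over the kept intervals tends to zero. The same holds for $Z^{(q)}$, and the Cauchy--Schwarz inequality completes the proof. \qed

\bigskip
For the last proof we need a normal approximation whose errors are summable over the levels. Let $X$ be a real L\'evy process with $\sigma=0$, and let $Q^k$ be the compensated sum of its jumps with $x^2\le2^{-k}$. Put
$$\xi_k=2^{k/2}Q^k_{2^{-k}},\qquad U_k=U(2^{-k})=E\xi_k^2,\qquad\beta_k=2^{k/2}\int_{x^2\le2^{-k}}|x|^3F(dx).$$
Summing the geometric series under the integral gives $\sum_{k\ge0}\beta_k\le4U(1)<\infty$.

\begin{lemma}\label{lind}
If $g\in C^3(\R)$ has a bounded third derivative, then
$$|Eg(\xi_k)-Eg(\sqrt{U_k}B_1)|\le\beta_k\sup|g'''|/6 .$$
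\end{lemma}

\begin{proof}
This is Lindeberg's argument in continuous time. Let $\xi(t)=2^{k/2}Q^k_{t2^{-k}}$, and let $F_k$ be its L\'evy measure. Take $B$ independent of $\xi$, and put $\zeta_t=\xi(t)+\sqrt{U_k}B_{1-t}$. Then
$$\frac{d}{dt}Eg(\zeta_t)=E\int\Big(g(\zeta_t+y)-g(\zeta_t)-yg'(\zeta_t)-\frac{y^2}{2}g''(\zeta_t)\Big)F_k(dy).$$
Apply Taylor's formula and $\int|y|^3F_k(dy)=\beta_k$.
\end{proof}

\pf{Proof of Theorem \ref{mesh} [Exact mesh condition].}
{\it Sufficiency.} If $\sigma\ne0$, use Remark \ref{rem} and Corollary \ref{cordud}. So let $\sigma=0$. Fix $m$ with $U_m\le1$ and put $N=Q^m$. Then $N$ satisfies (\ref{lip}), and $X-N$ has finite variation. Also $[Q^m]_1\to0$ a.s.\ as $m\to\infty$. By Lemma \ref{elem}, parts 1 and 3, it is enough to prove that
\begin{equation}\label{three}
\limsup_n\|N\|_{\pi_n}^2\le3[N]_1\quad\mbox{a.s.}
\end{equation}

The intervals of $\pi_n$ of length at most $1/\log n$ are part of a deterministic partition of mesh at most $1/\log n$. By Corollary \ref{cordud}, their contribution to the left side of (\ref{three}) is at most $[N]_1$.

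The other intervals have levels in
$$\cK_n=\{k\ge0:\ 1/\log n\le2^{-k}<2h_n\}.$$
These levels tend to infinity with $n$, so for large $n$ we have $N=J^k+Q^k$ for all $k\in\cK_n$. Fix $a>0$, and for $k\ge m$ put
$$S_k=\sum_{D\in\cD_k}\big((Q^k)^*(D)-a2^{-k/2}\big)_+^2 .$$
For an interval of level $k\in\cK_n$,
$$N(I)^2\le2J^k(I)^2+128a^2|I|+4\big(|Q^k(I)|-4a2^{-k/2}\big)_+^2 .$$
By Lemma \ref{big} and (\ref{cells}), the total contribution of these intervals is at most
\begin{equation}\label{long}
2[N]_1+128a^2+\sum_{k\in\cK_n}(2\rho_k+192S_k).
\end{equation}

We show that the last sum tends to zero a.s. The series $\sum_k\rho_k$ converges a.s. The variable $S_k$ is a sum of $2^k$ independent terms. By Doob's inequality and $E\xi_k^4\le3U_k^2+U_k\le4$, each term has second moment at most $C2^{-2k}$. So ${\rm Var}\,S_k\le C2^{-k}$, and $\sum_k|S_k-ES_k|<\infty$ a.s. It remains to bound the means.

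Choose a smooth $g$, equal to $y^2$ for $|y|\ge a$, with $0\le g(y)\le y^21_{\{|y|\ge a/2\}}$. Apply Doob's inequality to the submartingale $(|Q^k|-a2^{-k/2})_+$, and then Lemma \ref{lind}. This gives
$$ES_k\le4E(|\xi_k|-a)_+^2\le4Eg(\xi_k)\le C_a\beta_k+C\exp\Big(-\frac{a^2}{16U_k}\Big),$$
where $C_a$ depends only on $a$, and the exponential is zero if $U_k=0$. For $k\in\cK_n$ we have $U_k\le\eta_n/L(2^kh_n)$ and $2^kh_n>1/2$. Hence
$$\sum_{k\in\cK_n}\exp\Big(-\frac{a^2}{16U_k}\Big)\le\sum_{i\ge0}\big(\log(e+2^{i-1})\big)^{-a^2/(16\eta_n)} .$$
Since $\eta_n\to0$, the right side tends to zero by dominated convergence. As $\sum_k\beta_k<\infty$, the sum in (\ref{long}) tends to zero a.s. Letting $a\to0$ along a sequence proves (\ref{three}).

\medskip
{\it Necessity.} Suppose that $\eta_n>\eta>0$ for $n$ in an infinite set. We thin this set so that each of its elements is more than twice the previous one, and from now on $n$ runs through it. For large $n$ we shall find a family $\cP_n$ of at most $2^{\log n}\le n/2$ partitions of mesh at most $h_n$ such that, for some fixed $c>0$,
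\begin{equation}\label{bad}
P\Big(\max_{\pi\in\cP_n}\big|\,\|X\|_\pi^2-[X]_1\big|\ge c\Big)\to1 .
\end{equation}
This is enough. List the members of $\cP_n$ at indices in $]n/2,n]$, which respects the mesh bound because $(h_n)$ is nonincreasing. Fill the other indices with any partitions of permitted mesh. By (\ref{bad}), a.s.\ the error is at least $c$ infinitely often.

\medskip
{\it The case $\sigma\ne0$.} We adapt the example of \cite{Vega}. By Remark \ref{rem}, there is $c_1\in\,]0,1]$ such that $h:=c_1/\log n\le h_n$. Take $\lfloor\log n\rfloor$ consecutive intervals $I_i$ of length $h$, and cut the rest of $]0,1]$ in a fixed way into intervals of length at most $h$. Let $\cP_n$ consist of the partitions obtained by either keeping each $I_i$ or replacing it by its halves $I_i'$ and $I_i''$. Then
$$\max_{\pi\in\cP_n}\|X\|_\pi^2-\min_{\pi\in\cP_n}\|X\|_\pi^2=2\sum_i|X(I_i')X(I_i'')| .$$
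As $t\to0$, $t^{-1/2}X_t$ converges in law to $\sigma B_1$. So there is $c_2>0$ such that, for large $n$, each of these independent products exceeds $c_2h$ with probability at least $1/2$. By the law of large numbers, the right side exceeds $c_1c_2/2$ with probability tending to one. This gives (\ref{bad}).

\medskip
{\it The case $\sigma=0$.} We use a covering argument of the kind applied to Brownian variation in \cite{Tay}. Choose $\ell_n\in[1/\log n,1]$ with $U(\ell_n)L(h_n/\ell_n)\ge\eta$. Since $U(\ell_n)\le U(1)$, we get $\ell_n=O(h_n)$. Therefore $U(\ell_n)\to0$, and so $h_n/\ell_n\to\infty$.

Let $k_0,\dots,k_1$ be the integers $k$ with $\ell_n\le2^{-k}\le h_n$. Let $\cP_n$ be the family of all partitions of mesh at most $h_n$ with endpoints in $2^{-k_1}\mathbb Z$. It has at most $2^{\log n}$ members, because $2^{k_1}\le\log n$.

Put $a=\sqrt{\eta/50}$. Call a cell $D\in\cD_k$, with $k_0\le k\le k_1$, {\it marked} if $X(D)^2\ge a^2|D|$. Fix $t\in\,]0,1]$, and let $D_k$ be the cell of $\cD_k$ containing $t$. If none of these cells is marked, then
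$$|X(D_{k-1}\setminus D_k)|<3a2^{-k/2}\qquad\mbox{for }k_0<k\le k_1 .$$
The intervals $D_{k-1}\setminus D_k$ are disjoint. So the probability that $t$ lies in no marked cell is at most $\exp(-\sum_{k_0<k\le k_1}p_k)$, where $p_k=P(|X_{2^{-k}}|\ge3a2^{-k/2})$.

By dominated convergence, as $k\to\infty$,
$$2^{-k}F(\{x^2>2^{-k}\})\to0,\qquad 2^{-k/2}\int_{2^{-k}<x^2\le1}|x|\,F(dx)\to0 .$$
By the first limit, the event that no jump with $x^2>2^{-k}$ occurs in $]0,2^{-k}]$ has probability tending to one. This event is independent of $\xi_k$. By the second limit, on this event $2^{k/2}X_{2^{-k}}-\xi_k$ is a constant that tends to zero. Apply Lemma \ref{lind} to a smooth function lying between $1_{\{|y|\ge5a\}}$ and $1_{\{|y|\ge4a\}}$. For large $k$ we obtain
$$2p_k\ge P(|\xi_k|\ge4a)\ge P(\sqrt{U_k}\,|B_1|\ge5a)-C_a\beta_k .$$

For $k\le k_1$ we have $U_k\ge U(\ell_n)\ge\eta/L(h_n/\ell_n)$. Since $P(|B_1|\ge z)\ge ce^{-z^2}$, the choice of $a$ gives
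$$2p_k\ge c\big(\log(e+h_n/\ell_n)\big)^{-1/2}-C_a\beta_k .$$
As $k_1-k_0\ge\log_2(h_n/\ell_n)-2$ and $\sum_k\beta_k<\infty$, it follows that $\sum_{k_0<k\le k_1}p_k\to\infty$. By Fubini's theorem, the length covered by the marked cells tends to one in probability.

The maximal marked cells, together with the cells of $\cD_{k_1}$ that they do not cover, form a random member $\pi$ of $\cP_n$. On each path, choose finitely many jumps whose squares add up to at least $[X]_1-a^2/4$. The intervals of $\pi$ containing these jumps contribute at least $[X]_1-a^2/4-o(1)$ to $\|X\|_\pi^2$, and their total length tends to zero. The other marked cells of $\pi$ contribute at least $a^2$ times their total length. So $\|X\|_\pi^2\ge[X]_1+a^2/2$ with probability tending to one, which is (\ref{bad}). \qed

\end{document}
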